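# Topological dimension sets the shift of the epidemic threshold in hierarchical modular networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hierarchical modular networks (HMNs) are standard models of brain connectivity. Simulations have suggested that their epidemic threshold λ_c is inversely proportional to their topological dimension D. Here we determine the threshold rigorously, to second order for large modules, on the infinite network with quenched disorder. If k is the mean degree and α the connectivity strength, then 1/λ_c = k − (c_α + o(1))D, with c_α = (2+α)²/(6α). The threshold is thus exponentially small in D, and the dimension measures its distance from the mean-field value. The proof combines a spectral analysis of finite blocks with a treatment of rare regions at all scales.

## I. Introduction

Many biological networks are built from modules nested over several scales. This architecture lets activity linger locally without spreading, and it produces Griffiths phases in simple models of neural propagation [1,2]. The basic such model is susceptible–infected–susceptible (SIS) dynamics, or the contact process. Each active node recovers at rate 1 and activates each neighbour at rate λ.

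Safari, Moretti and Muñoz [3] asked which structural parameter fixes the threshold of this process on HMNs. From simulations with modules of four nodes and a spectral heuristic, they proposed $D\sim\alpha$ and $\lambda_c\sim1/\alpha\sim1/D$. They attributed the transition to the coalescence of many localized modes. Later work examined spectral tails [4].

Rigorous results concern related models. An HMN is a hierarchical version of one-dimensional long-range percolation with decay exponent 2. For that model the distance exponent exists and is of the order of the inverse logarithm of the coupling when the coupling is large [5,6]. Unbounded degrees make even $\lambda_c>0$ delicate [7], and this has been proved for decay exponents above 2 [8,9]. Survival on the non-random hierarchical group is studied in [10]. The closest results to ours are on lattices without disorder. There Bramson, Durrett and Swindle [11] found the order of the correction to mean-field theory, and Durrett and Perkins [12] found its constant, which accompanies a logarithm in two dimensions. The correction is a sum of random-walk return probabilities [12,13].

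Here we obtain such a sharp correction on the quenched HMN. Let $M$ be the module size and $k=M-1+\alpha M/2$. Let $N_r$ count the nodes within distance $r$ of a fixed node $o$, and let $D$ denote either the upper or the lower limit of $\ln N_r/\ln r$.

**Theorem.** *Fix $\alpha\in(0,4]$ and $\varepsilon>0$. For all sufficiently large $M$, almost surely $D=\log_2M+O(\ln\ln M)$ and*
$$
\Big|\,k-\frac1{\lambda_c}-c_\alpha D\,\Big|\le\varepsilon D,\qquad c_\alpha=\frac{(2+\alpha)^2}{6\alpha}.\tag{1}
$$

To our knowledge, neither term of this expansion had been proved for HMNs.

## II. Hierarchical modular networks (HMNs)

The nodes of the network $G$ are the nonnegative integers. An *$i$-block* is an interval $[a2^iM,(a+1)2^iM)$ with $a$ an integer. The 0-blocks, or *modules*, are cliques. Two nodes whose smallest common block is an $i$-block, $i\ge1$, form a pair of *level* $i$. They are linked independently with probability $p_{xy}=\alpha4^{-i}$.

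The level-$i$ links in one $i$-block form a *bundle*, of mean size $n=\alpha M^2/4$. As in [1], an empty bundle is redrawn, so every block is connected. Before redrawing, a node has on average $k_j=k-\alpha M2^{-j-1}$ neighbours in its $j$-block.

We build the dynamics from Poisson recovery marks and infection arrows. The threshold $\lambda_c$ is the infimum of the rates at which activity started from $o$ survives forever with positive probability. By self-duality, it is also the onset of a nonzero steady state.

Throughout, $M$ is large, $o(1)$ refers to $M\to\infty$, and $c,C$ are positive constants independent of $M$.

Redrawing is controlled by two facts. First, a bundle is initially empty with probability at most $e^{-n}$. Any given set of inter-module links is therefore present with probability at most $\prod2p_{xy}$, and for $a_{xy}\ge0$,
$$
\mathbb E\exp\Big(\sum a_{xy}1_{x\sim y}\Big)\le\exp\Big(\sum2p_{xy}(e^{a_{xy}}-1)\Big).\tag{2}
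$$

Second, $G$ can be coupled inside the graph $G^+$ made of the independent links and one extra uniform link per bundle. To see this, reveal a bundle in random order: the first link found is uniform, and later pairs are independent.

Each independent variable defining $G^+$ creates at most one link. Reimer's inequality [14] says that events certified by disjoint sets of independent variables occur together with probability at most the product of their probabilities. It therefore applies to link-disjoint paths in $G^+$.

**Proposition 1.** *Put $D_1=\log_2(M\ln M)$ and $m=\lfloor\log_2(M/\ln^2M)\rfloor$. Almost surely $m-2\le D\le D_1$. If $x,y$ have level $i$ and $\ell=2^{i-1}M$, then in $G^+$*
$$
\mathbb P\big(\mathrm{dist}(x,y)\le t-1\big)\le t^{2D_1}/(100\,\ell^2).\tag{3}
$$
*If $W_i$ is one plus the diameter of an $i$-block of $G$, then*
$$
\mathbb EW_i\le8\cdot2^{i/(m-2)}.\tag{4}
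$$

*Proof.* Let $\mathcal V(t)$ be the supremum over centres of the expected size of a ball of radius $t-1$ in $G^+$. We prove (3) and $\mathcal V(t)\le t^{D_1}$ by induction on the integer $t$. The case $t=1$ is trivial.

A path from $x$ to $y$ with at most $t$ nodes uses a link of level at least $i$. Any such link is present with probability at most $2n/\ell^2$. Removing it leaves two paths, each with at most $t-1$ nodes. Put $\nu=\lceil D_1\rceil$. For some $0\le j<\nu$, these paths have at most $(j+1)t/\nu$ and $(1-j/\nu)t$ nodes. Reimer's inequality and induction bound the probability in (3) by
$$
\frac{2n}{\ell^2}\,\nu\Big(\frac{(1+1/\nu)t}{2}\Big)^{2D_1}\le\frac{2e^2n\nu}{M^2\ln^2M}\,\frac{t^{2D_1}}{\ell^2}.
$$
This proves (3). Summing over the dyadic values of $\ell$ gives
$$
\mathcal V(t)\le M+\sum_\ell\min\big(\ell,\,t^{2D_1}/(100\ell)\big)\le M+0.4\,t^{D_1}\le t^{D_1}.
$$
Borel–Cantelli along dyadic $t$ now gives $D\le D_1$.

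For (4), consider the $i$-blocks inside an $(i+j)$-block, with $j\le m$. Some two of them are unlinked with probability at most $\phi=4^me^{-n4^{-m}}\le e^{-c\ln^4M}$, independently of their interiors. If all pairs are linked, then $W_{i+j}\le2\max W_i$. In any case $W_{i+j}\le2^m\max W_i$. With $p=m^2$,
$$
\|W_{i+j}\|_p\le(2+2^m\phi^{1/p})\,2^{m/p}\|W_i\|_p\le2^{1+2/m}\|W_i\|_p .
$$
Iterating from $W_0=2$ gives (4). Almost surely, the $i$-block of $o$ has $W_i\le i^22^{i/(m-2)}$ for large $i$. It contains $2^iM$ nodes, so $D\ge m-2$. ∎

## III. Spectral analysis of HMNs

The top eigenvalues of the whole network cannot locate the threshold. Almost surely $G$ contains infinitely many mutually unlinked cliques of every size. By interlacing, the eigenvalue of any fixed rank diverges with the system size. We work instead on blocks of a suitable finite level. Set
$$
J=\Big\lfloor\log_2\frac M{\sqrt{\ln M}}\Big\rfloor,\qquad I=\lfloor\tfrac14\log_2M\rfloor,\qquad L=2^JM,\qquad\delta_*=\frac{c_\alpha\log_2M}{k}.
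$$
A node has about $\bar d=k-k_J\asymp\sqrt{\ln M}$ links leaving its $J$-block. This is negligible next to $k\delta_*$.

Let $A$ be the adjacency matrix of a $J$-block, $\bar A$ its mean before redrawing, and $\Delta=A-\bar A$. Let $P_j$ be the projection that averages over $j$-blocks. The matrix $H=k-\bar A$ has these eigenvalues:

- $k+1$ on the range of $1-P_0$;
- $\gamma_j=\frac34\alpha M2^{-j}$ on the range of $P_j-P_{j+1}$, for $0\le j<J$;
- $\bar d$ on constant vectors.

Call the block *regular* if
$$
\|\Delta\|\le C_0\sqrt M,\qquad\|P_0\Delta P_0\|\le M^{1/4},\qquad\|P_I\Delta P_I\|\le1,\tag{5}
$$
and every node has $k_j\pm M^{3/4}$ neighbours in its $j$-block for every $j\le J$.

**Lemma 2.** *For a suitable $C_0$, a block is irregular with probability at most $e^{-M^{1/5}}$.*

*Proof.* Redrawing changes probabilities by at most $Me^{-n}$. The degree conditions follow from Chernoff's bound.

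A symmetric $L\times L$ matrix with independent centred entries bounded by 1, and row variance sums at most $\sigma^2$, has norm above $C\sigma+t$ with probability at most $Le^{-ct^2}$ [15]. This gives the first bound in (5).

The matrix $P_j\Delta P_j$ is a sum of independent centred matrices of norm at most $b=2/(2^jM)$. Their total variance has norm at most $\sigma^2=2k/(2^jM)$. The matrix Bernstein inequality [16] bounds the probability that its norm exceeds $t$ by $2L\exp[-t^2/(2\sigma^2+bt)]$. This gives the other two bounds. ∎

Write $\lambda=(1+\delta)/k$ with $0\le\delta\le2\delta_*$. For a constant $K\ge3$, define
$$
\kappa=K\delta_*,\qquad\mu=\frac{1+\kappa}\lambda,\qquad Q=\frac A\mu,\qquad R=\frac12\sum_{j\ge1}Q^j .
$$
Then $k\kappa/4\le\mu-k\le k\kappa$. We identify a set $\xi$ of active nodes with its indicator vector, and put
$$
\Pi=\lambda\langle\xi,A\xi\rangle,\qquad S=\langle\xi,R\xi\rangle .
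$$

**Lemma 3.** *In a regular block the following hold uniformly.*

*(i) Let $V$ be diagonal, with $\|V\|\le2\sqrt M$ and zero average on each module. The top eigenvalue $\Lambda$ of $A+V$ is $k_J+O(1)$, and it has an eigenvector $h$ with all entries $1+o(1)$.*

*(ii) The series for $R$ converges, $0\le R_{xy}\le\delta_*$, and $2R_{yy}=(1+o(1))\delta_*$.*

*(iii) For fixed $\eta\in(0,1)$, with $C$ independent of $\eta$,*
$$
\kappa S\le C\eta\,\Pi+C|\xi|/M+C\kappa|\xi|^2/(\eta M).
$$

*Proof.* Put $\Delta'=\Delta+V$, $H_0=H-\bar d$, and
$$
\mathcal N(v)=M^{1/4}\|(P_0-P_I)v\|+M^{1/2}\|(1-P_0)v\|.
$$
Then $\mathcal N(v)^2\le C\langle v,H_0v\rangle$. Splitting vectors along $P_I$, $P_0-P_I$ and $1-P_0$, and using (5), gives
$$
|\langle u,\Delta'v\rangle|\le C\big(\|u\|\|v\|+\|u\|\mathcal N(v)+\mathcal N(u)\|v\|\big).\tag{6}
$$
Since $H\ge\bar d\to\infty$, it follows that $k-A=(1+o(1))H$ as quadratic forms. Hence $\|Q\|<1$, and as forms
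$$
(1-Q)^{-1}=(1+o(1))\,k\,(H+\mu-k)^{-1}.\tag{7}
$$

(i) The constant test vector gives $\Lambda\ge k_J-1$. Normalize the positive eigenvector by $\|h\|^2=L$. By (6),
$$
(k_J-\Lambda)L=\langle h,(H_0-\Delta')h\rangle\ge\tfrac12\langle h,H_0h\rangle-CL .
$$
So $|\Lambda-k_J|\le C$ and $\langle h,H_0h\rangle\le CL$. The gap of $H_0$ diverges, so $P_Jh=1+o(1)$.

Now test $H_0h=\Delta'h+(k_J-\Lambda)h$ against $u=(P_j-P_{j+1})1_x$. This vector has $\|u\|^2=1/(2^{j+1}M)$, and its $H_0$-eigenvalue is at least $\frac12\alpha M2^{-j}$. By (6),
$$
|((P_j-P_{j+1})h)_x|\le C\,2^{(J+j)/2}M^{-1}\big(1+M^{1/4}1_{j<I}\big).
$$
The sum over $j<J$ is $o(1)$, so $P_0h=1+o(1)$ at every node. Finally, $\|(1-P_0)h\|\le C\sqrt{L/M}$, and Cauchy–Schwarz gives
$$
(\Lambda-V_{xx})h_x=\sum_{y\sim x}h_y=(1+o(1))k+O(\sqrt L).
$$
As $\sqrt L=o(M)$, (i) follows.

(ii) We have $2R=Q+Q(1-Q)^{-1}Q$ and $Q_{yy}=0$. The vector $v=Q1_y$ is nonnegative, with mass $1+o(1)$ and $\|v\|^2=O(1/M)$. All but $O(2^{-j})+o(1)$ of its mass lies in the $j$-block of $y$. Therefore
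$$
\|(P_j-P_{j+1})v\|^2=\frac{1+O(2^{-j})+o(1)}{2^{j+1}M}.
$$
In (7), the constant vectors and the range of $1-P_0$ contribute $O(1/M)$. Also $\gamma_j\gg\mu-k$ for all but $O(\ln\ln M)$ levels, each of which contributes $O(1/M)$. Hence
$$
2R_{yy}=(1+o(1))\sum_{j<J}\frac{k}{2^{j+1}M\gamma_j}=(1+o(1))\frac{2kJ}{3\alpha M^2}=(1+o(1))\delta_* .\tag{8}
$$
The off-diagonal bound holds because $2R-Q$ is positive semidefinite and $Q_{xy}=O(1/M)$.

(iii) Choose $j$ with $\eta/(2\kappa)<2^j\le\eta/\kappa$, and put $v=Q\xi$. By (7), $(1-Q)^{-1}\le C2^j+C\kappa^{-1}P_j$. Thus
$$
\kappa S\le\kappa\Pi+C\eta\|v\|^2+C\|P_jv\|^2 .
$$
The last term is at most $C|\xi|^2/(2^jM)$. Since $\|A(1-P_0)\|\le C\sqrt M$, we have $\|v\|^2\le2\|P_0\xi\|^2+C|\xi|/M$. Modules are cliques, so $\|P_0\xi\|^2\le C\Pi+|\xi|/M$. ∎

Let $\mathcal L$ be the SIS generator in a regular block, and put $F=\langle h,\xi\rangle$. For $V=0$,
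$$
\mathcal LF=(\delta+o(\delta_*))|\xi|-(1+o(1))\Pi .\tag{9}
$$
Activating $y$ changes $S$ by $2(R\xi)_y+R_{yy}$. Recovery of $y$ changes it by $-2(R\xi)_y+R_{yy}$. Summing over transitions,
$$
\mathcal LS=2\langle R\xi,(\lambda A-1)\xi\rangle+\sum_yR_{yy}\big(\lambda(A\xi)_y+\xi_y\big)-T,
$$
where $T=\lambda\sum_y\xi_y(A\xi)_y\big(2(R\xi)_y+R_{yy}\big)$. The identity $2R(\lambda A-1)=-\lambda A+2\kappa R$ then gives
$$
\mathcal LS=-\Pi+2\kappa S+(1+o(1))\delta_*|\xi|-T,\qquad0\le T\le3\delta_*|\xi|\,\Pi .\tag{10}
$$
In $F-S$ the terms $\Pi$ cancel to leading order, leaving the growth rate $\delta-\delta_*$. We now show that its sign decides survival.

## IV. Scaling of the epidemic threshold in HMNs

Fix $\varepsilon\in(0,1)$. We prove extinction at $\delta=(1-\varepsilon)\delta_*$, and survival at $\delta=(1+\varepsilon)\delta_*+o(\delta_*)$.

### A. Extinction away from rare regions

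Let $\delta=(1-\varepsilon)\delta_*$, and let $d_x$ count the links from $x$ that leave its $J$-block. Call a $J$-block *good* if it is regular, all its $d_x$ are at most $\sqrt M$, and their average on each module is at most $20\bar d$. Call it *bad* otherwise.

Let $G_0$ be the subgraph induced by finitely many good blocks, with any other nodes isolated. An *outbreak* is the process on $G_0$ started from one node. Its duration is $\tau$, and its range $\mathcal R$ is the set of nodes it ever activates.

**Lemma 4.** *With $\theta=M^{-3}$, every outbreak satisfies $\mathbb Ee^{\theta(|\mathcal R|+\tau)}\le2$.*

*Proof.* The claim is immediate for an isolated node. In each good block, take $h$ from Lemma 3 with $V=2\,\mathrm{diag}(d-P_0d)$. Sum $F$, $S$ and $\Pi$ over the blocks.

Since $h_y\le2h_x$ for all $x,y$, the adjacency matrix of $G_0$ maps $h$ to at most $(k+40\bar d)h$. Activations across blocks only increase $S$. Therefore
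$$
\mathcal LF\le(\delta+o(\delta_*))F-(1-o(1))\Pi,\qquad
\mathcal LS\ge-\Pi+2\kappa S+(1-o(1))\delta_*F-4\delta_*F\Pi .\tag{11}
$$
The total jump rate is at most $3|\xi|$. So, with $C$ independent of $K$,
$$
\mathcal LF^2\le2\delta_*F^2+CF,\qquad\mathcal LF^3\le3\delta_*F^3-2F^2\Pi+CF^2 .
$$

Start from $x$, and write $[\varphi]=\int_0^\infty e^{-2\kappa t}\,\mathbb E\varphi(\xi_t)\,dt$. Then $[\mathcal L\varphi]=2\kappa[\varphi]-\varphi(\{x\})$ and $[F]\ge1/4$. The last two inequalities give $[F^2]\le C[F]/\kappa$, and then $[F^2\Pi]\le C[F]/\kappa$.

Apply $[\,\cdot\,]$ to the second inequality in (11). The terms $2\kappa[S]$ cancel. Using $4\delta_*F\le\varepsilon/4+16\delta_*^2F^2/\varepsilon$, we obtain
$$
(1+\varepsilon/4)[\Pi]\ge\big(1-o(1)-C/(\varepsilon K)\big)\,\delta_*[F].
$$
Choose $K$ so large that $[\Pi]\ge(1-\varepsilon/2)\delta_*[F]$. The first inequality in (11) then gives
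$$
2\kappa[F]\le h_x-\tfrac\varepsilon3\delta_*[F].\tag{12}
$$

Let $\chi=\max_xh_x^{-1}\mathbb E_x\int_0^\infty F\,dt$, which is finite because the graph is finite. At an independent exponential time of rate $2\kappa$, the mean of $F$ is $2\kappa[F]$, and the mean integral of $F$ so far is $[F]$. By additivity of the process and (12), a maximizing $x$ satisfies
$$
\chi h_x\le[F]+\chi\big(h_x-\tfrac\varepsilon3\delta_*[F]\big).
$$
Hence $\chi\le3/(\varepsilon\delta_*)=o(M)$.

The function $\Psi(\xi)=\mathbb E_\xi\int_0^\infty|\xi_t|\,dt$ satisfies $\mathcal L\Psi=-|\xi|$. By additivity its jumps are at most $M$. Let $\nu_t$ count jumps, and put $\beta=M^{-5/2}$. Until extinction, $\exp(\beta\Psi+\theta(\nu_t+t))$ has relative drift at most $|\xi|(4\theta-\beta+12\beta^2M^2)\le0$. The lemma follows from $|\mathcal R|\le\nu_\tau$ and $e^{\beta M}\le2$. ∎

### B. Rare regions do not sustain activity

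Bad blocks occur in arbitrarily large clusters. We control them by postponing recoveries, an idea used on trees in [17], and by a tree-graph bound in the manner of [18].

Restrict the dynamics to a large finite block containing $o$. Declare the $J$-block $B_o$ of $o$ bad, and let $G_0$ be formed from the remaining good blocks. A *defect* is a link with an endpoint in a bad block. Assign each defect to one such block.

Let every arrow along a defect $x\to y$ launch an independent outbreak from $y$, provided $x$ is active. This system dominates SIS dynamics. Indeed, SIS dynamics is recovered by letting each node use the marks of the outbreak that activated it.

Give an outbreak the *type* $a=(x,y,\mathcal R,r)$, where $r=\lceil\tau\rceil$. Let $\pi_a$ be the probability of $(\mathcal R,r)$ for an outbreak from $y$. Call a finite multiset of types *admissible* if it can be ordered so that each $x$ either equals $o$ or lies in an earlier range.

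Consider particles of type $a$ that try to arrive at rate $e\lambda\pi_a$, and that each try to leave at rate $1/r$. A move is accepted when its result is admissible. This is a reversible chain restricted to a subset of its states. It is therefore reversible, with weights $\prod_az_a^{j_a}/j_a!$, where $j_a$ counts particles of type $a$ and $z_a=e\lambda\pi_ar$. Let $Z$ be the total weight.

Arrivals whose first attempt to leave comes more than $r$ later form a Poisson stream of rate $\lambda\pi_a$. Use them to supply the outbreaks. Every active node other than $o$ then lies in the range of a present particle.

If $\rho$ is the arrival rate in the empty state, an excursion from that state has mean length $(Z-1)/\rho$. Activity is extinct once $o$ has a recovery mark while no particle is present. On average this takes $\rho$ excursions and one unit of empty time. The mean extinction time is thus at most $Z$.

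It remains to bound $Z$ independently of the finite block. For a finite set $\mathcal S$ of $J$-blocks, let $\mathrm{St}(\mathcal S)$ be the least number of links in a subtree of $G$ that contains $o$ and meets every block of $\mathcal S$. In an admissible state whose defects are assigned to the blocks $\mathcal S$, the ranges have total size at least $\mathrm{St}(\mathcal S)$.

Let $f_B$ count the links meeting $B$. By Lemma 4, the sum of $z_ae^{\theta|\mathcal R|}$ over the types assigned to $B$ is at most $w_B=M^3f_B$. Summing freely over multiplicities gives
$$
Z\le e^{w_{B_o}}Z',\qquad Z'=\sum_{\mathcal S\not\ni B_o}e^{-\theta\,\mathrm{St}(\mathcal S)}\prod_{B\in\mathcal S}1_{B\text{ bad}}\,e^{w_B}.
$$
Take $s=M^{-7}$. By subadditivity of $x^s$ and Hölder's inequality,
$$
\mathbb EZ'^{\,s}\le\sum_{\mathcal S}\big(\mathbb Ee^{-3s\theta\,\mathrm{St}(\mathcal S)/2}\big)^{2/3}\;\mathbb P(\text{all of }\mathcal S\text{ bad})^{1/6}\;\big(\mathbb Ee^{6s\sum w_B}\big)^{1/6}.\tag{13}
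$$
We bound the three factors for $|\mathcal S|=j$.

*The third factor.* By (2) and $\mathbb Ef_B=O(M^3)$, the expectation is at most $2^j$.

*The second factor.* If all $j$ blocks are bad, then at least half are irregular or at least half violate a condition on $d$. Irregularity is independent between blocks. In the other case, choose a violating node or module in each block, with at most $2L$ choices per block. If $\mathcal W$ is the union of the choices, (2) gives $\mathbb E\exp(\sum_{x\in\mathcal W}d_x)\le e^{15\bar d|\mathcal W|}$. Each choice therefore costs a factor $e^{15\bar d-\sqrt M}$ or $e^{-5\bar dM}$. With Lemma 2, the probability is at most $e^{-jM^{1/6}}$.

*The first factor.* We may replace $G$ by $G^+$. A minimal tree consists of at most $2j$ link-disjoint paths joining $o$, one marked node in each block, and branch points. There are at most $C^j$ marked shapes. Apply Reimer's inequality, and take the power $2/3$ inside the sums over nodes and path lengths. The sum of the first factor over all $\mathcal S$ of size $j$ is then at most $(C\Theta^2)^j$, where
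$$
\Theta=\sup_x\sum_y\sum_{r\ge0}e^{-s\theta r}\,\mathbb P(\mathrm{dist}(x,y)\le r)^{2/3}\le C\sum_{r\ge0}e^{-s\theta r}(r+1)^{D_1}\le e^{C\ln^2M}.
$$
The middle inequality follows by summing (3) over levels.

Since $\ln^2M\ll M^{1/6}$, the series (13) converges. So $Z'$ is finite almost surely. Letting the finite block increase to $G$ shows that the mean extinction time on $G$ is finite. Hence
$$
\lambda_ck\ge1+(1-\varepsilon)\delta_* .\tag{14}
$$

### C. Long lifetimes above the threshold

Now take $\delta=(1+\varepsilon)\delta_*$, $K=3$ and $V=0$. In a regular block put $U=F-(1+\varepsilon/2)S$. Combine (9), (10) and Lemma 3(iii), with $\eta$ small. There is then a constant $a\in(0,1)$ such that
$$
\mathcal LU\ge\tfrac\varepsilon4\delta_*|\xi|\qquad\text{whenever }|\xi|\le aM.\tag{15}
$$

The function $U$ is not monotone, so we replace it by
$$
X(\xi)=\max_{\zeta\subset\xi}U(\zeta).
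$$
Let $\zeta$ be a maximizer. Removing a node $y\in\zeta$ cannot raise $U$, so $(1+\varepsilon/2)(2(R\zeta)_y-R_{yy})\le h_y$. Summing over $y$ gives $|\zeta|/3\le X\le2|\zeta|$.

After a transition, bound $X$ from below as follows. When $y\in\zeta$ recovers, use $U(\zeta\setminus\{y\})$. When $\zeta$ activates $y$, use the larger of $U(\zeta)$ and $U(\zeta\cup\{y\})$. Other transitions do not lower $X$. These comparison jumps have size at most 2, total rate at most $3|\zeta|$, and drift at least $\mathcal LU(\zeta)$. In particular, $X>aM/3$ in the fully active block, since otherwise (15) would give $X$ a positive drift at its maximum.

Set
$$
u=aM/4,\qquad\theta=\varepsilon\delta_*/80,\qquad f=\cosh\big(\theta(u-X)_+\big),
$$
and define $b\asymp1$ by $e^{\theta u}=M^b$. If $X>u+2$, no jump changes $f$. Otherwise $|\zeta|\le aM$, and Taylor's formula with (15) gives
$$
\mathcal Lf\le|\zeta|\,\theta^2\big(9f-20\sqrt{f^2-1}\big).
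$$
Consequently,
$$
\mathcal Lf\le-\tfrac12\theta^2Xf\quad\text{if }f\ge2,\qquad\qquad\mathcal Lf\le18\theta^2M\quad\text{always}.\tag{16}
$$
Activations from outside the block can only decrease $f$.

**Lemma 5.** *For every $\gamma>0$ there is a constant $i_0$ with the following property. With probability $1-o(1)$ over its links, a $(J+i_0)$-block started fully active survives until time $M^\gamma$ with probability at least $1-M^{-4\gamma}$.*

*Proof.* The block contains $q=2^{i_0}$ $J$-blocks. A *connector* is a node linked to each of the other $q-1$ of them. With probability $1-o(1)$, three conditions hold.

1. All $q$ blocks are regular, by Lemma 2.
2. Every module has at least $3M/4$ connectors. Before redrawing, its nodes are connectors independently with probability $1-o(1)$, so Chernoff's bound applies.
3. Every set of at most $1/\delta_*$ nodes meets at most $u/500$ links between the $J$-blocks. There are $e^{O(M)}$ such sets, and by (2) each fails with probability at most $e^{-cM\ln\ln M}$.

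Write $X_B,f_B$ for the above functions in the $J$-block $B$, and let $Y$ count the active connectors. Stop the process when $Y<u/240$, or when every $f_B$ exceeds $M^{3b/4}$. Extinction cannot occur earlier.

Before stopping, some block has $X_B\ge u/5$, so at least $u/10$ nodes are active. Whenever $Y\le u/120$, activations inside modules raise $Y$ at rate at least $\lambda(M/2)(u/10)\ge u/60$. This is at least twice its rate of decrease. By comparison with a biased walk, the process is stopped by $Y$ before time $t$ with probability at most $CtM2^{-u/240}$.

Next we claim that, before stopping, any block with $f_B\ge M^{b/2}$ has $\mathcal Lf_B\le-c\theta f_B$. If $X_B\ge1/(100\delta_*)$, this follows from (16). Otherwise $|\zeta|\le0.03/\delta_*$, and adding any node to $\zeta$ raises $U$ by at least $1/2$. Thus $\zeta$ is the whole active set of $B$. By condition 3, at least $u/500$ links join active connectors outside $B$ to inactive nodes of $B$. These links fire at total rate at least $c$, and each firing multiplies $f_B$ by at most $1-c\theta$. This proves the claim.

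Put $\Phi=\prod_B(f_B+M^{b/2})$. By (16), each block contributes at most $18\theta^2M^{1-b/2}=o(\theta)$ to $\mathcal L\Phi/\Phi$. If some $f_B\ge M^{b/2}$, the claim gives $\mathcal L\Phi\le0$. Otherwise $\mathcal L\Phi\le\Phi\le(2M^{b/2})^q$.

The stopped process therefore has $\mathbb E\Phi\le(1+t)(2M^{b/2})^q$ at time $t$. The second stopping rule requires $\Phi\ge M^{3bq/4}$, so it applies by time $t$ with probability at most $(1+t)2^qM^{-bq/4}$. Since $b$ does not depend on $q$, a large $q$ proves the lemma. ∎

### D. Coalescence across scales

It remains to join these long-lived blocks. We use the principle that lifetimes of disjoint subgraphs roughly multiply, as in [10,19]. The constant $\gamma$ is chosen below, independently of $i_0$.

Call a $(J+i_0)$-block *0-good* if it has the survival property of Lemma 5. Call a $(J+i_0+2s)$-block *$s$-good* if its diameter is at most $\omega_s=10^4(3/2)^s$ and at least two of its four quarters are $(s-1)$-good.

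By (4), the probability $p_s$ of not being $s$-good satisfies $p_s\le4p_{s-1}^3+0.004\,(3/4)^s$. As $p_0\le0.01$, induction gives $p_s\le0.01\,(3/4)^s$. Almost surely, the block $\mathcal B_s$ of this level containing $o$ is $s$-good for all large $s$.

Start from $\lambda_0=(1+\delta)/k$. Obtain $\lambda_s$ from $\lambda_{s-1}$ by adding independent arrows at rate $\sigma_s=2^{-s}M^{-2}$.

An $s$-good block has at most $n_s=4^sM^3$ nodes. Divide time into windows of length $n_s^{-2}$. Independently, each window contains no marks or arrows of the rate-$\lambda_{s-1}$ process with probability at least $1/e$. Infection paths of that process stand still in such a window. The added arrows join any given node to any other, along a shortest path, with probability at least
$$
g_s=\big(\sigma_s/(2\omega_sn_s^2)\big)^{\omega_s}.
$$

Since $\ln(1/g_s)\le C(1+s)(3/2)^s\ln M$, there is an absolute constant $\gamma$ such that $t_s=M^{\gamma(7/4)^s}$ satisfies $g_{s+1}\ge g_{s+2}\ge t_s^{-1/2}$. Now choose two infection paths using only the earlier marks and arrows. The probability that they coexist during a given interval of length $t_s/2$, but are not joined there by the arrows of stage $s+1$ (or $s+2$) in a good block of that stage, is at most $e^{-\sqrt{t_s}}$.

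We claim that, at rate $\lambda_s$, an $s$-good block contains an infection path spanning $[0,t_s]$ except with probability $t_s^{-4}$. For $s=0$ this is Lemma 5.

For the inductive step, cover $[0,t_{s+1}]$ by at most $2t_s^{3/4}$ intervals of length $t_s$, overlapping by halves. Each interval is spanned in one of two good quarters, except with probability $t_s^{-8}$. Join successive paths during their overlaps. The total probability of failure is at most
$$
2t_s^{3/4}\big(t_s^{-8}+e^{-\sqrt{t_s}}\big)\le t_s^{-7}=t_{s+1}^{-4}.
$$

Finally, join the spanning path of $\mathcal B_s$ to that of $\mathcal B_{s+1}$ during $[t_s/2,t_s]$, using the arrows of stage $s+2$. The failure probabilities are summable. With positive probability, an infinite infection path therefore starts from a finite block. Since $G$ is connected, $\lambda_c\le\lambda_0+M^{-2}$, that is,
$$
\lambda_ck\le1+(1+\varepsilon)\delta_*+O(1/M).\tag{17}
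$$

As $\varepsilon$ is arbitrary, (14) and (17) give $1/\lambda_c=k-(1+o(1))\,c_\alpha\log_2M$. With Proposition 1, this proves the theorem. ∎

## V. Conclusions

For large modules, the epidemic threshold of a quenched HMN obeys
$$
\frac1{\lambda_c}=M\Big(1+\frac\alpha2\Big)-\Big(\frac{(2+\alpha)^2}{6\alpha}+o(1)\Big)D .
$$
The relations proposed in [3] therefore do not extend to this regime. At leading order, $1/\lambda_c$ is affine in $\alpha$, whereas $D$ does not depend on $\alpha$. Moreover $\lambda_c=2^{-(1+o(1))D}$, so $\lambda_cD\to0$.

The dimension appears in the correction because both quantities count hierarchical levels. A typical node has links at about $\log_2M$ levels, and this number is asymptotic to $D$. By (8), each of these levels adds the same amount to the activation attempts wasted on nodes that are already active. Rare regions make the top eigenvalues diverge but leave both terms of the expansion unchanged.

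The theorem is asymptotic in $M$ at fixed $\alpha$. It makes no quantitative claim about the four-node modules simulated in [3], and it does not address critical exponents. The regime in which $\alpha$ tends to zero with $M$ is not covered.
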